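\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{The arctic curve theorem for bounded lecture hall tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corteel, Keating and Nicoletti computed the arctic curve of large bounded lecture hall tableaux under the assumption that the tangent method is valid. We prove the arctic curve theorem without this assumption, for every limiting profile and for any bound that tends to infinity. Up to an exponentially small probability, the frozen regions contain no horizontal step at all. The arctic curve consists of the predicted arcs and, for some profiles, of straight segments that the prediction misses. We also prove the tangency assumption itself. Finally we show that the paths along the arcs converge to the Airy line ensemble, and to the Pearcey process at the cusps, wherever the tangent is not vertical.
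\end{abstract}

\maketitle

\section{Introduction}

Lecture hall tableaux were defined by Corteel and Kim \cite{CK}, who enumerated their bounded version in \cite{CK2}. Let $\lambda=(\lambda_1,\ldots,\lambda_n)$ be a partition with $n$ non-negative parts and let $t$ be a positive integer. For a cell $\square=(i,j)$ put $d(\square)=n+j-i$. A \emph{bounded lecture hall tableau} is a filling of $\lambda$ by integers $0\le T(\square)<t\,d(\square)$ such that the ratios $T/d$ decrease weakly along rows and strictly down columns.

Such a tableau is drawn as $n$ non-intersecting paths on the lecture hall graph. The $i^{th}$ path comes down from column $n-i$ at the top to column $a_i=\lambda_i+n-i$ at height $0$. A cell $\square$ of row $i$ is a horizontal step of this path into column $d(\square)$, taken at height $T(\square)/d(\square)$. We choose $T$ uniformly at random and study the rescaled set of horizontal steps
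\[
\PP_n=\Big\{\Big(\frac{d(\square)}{n},\frac{T(\square)}{t\,d(\square)}\Big):\square\in\lambda\Big\}.
\]
A region that contains no point of $\PP_n$ is frozen. Corteel, Keating and Nicoletti \cite[Theorem 1.1]{CKN} took $a_i=\lfloor n\alpha(i/n)\rfloor$ and $t=\tau n$. They obtained a parameterization of the boundary of the frozen regions, conditionally on the tangent method of Colomo and Sportiello \cite{CS}. Our aim is to prove an unconditional theorem and to describe the fluctuations around the curve.

Let $\rho_n$ be the indicator function of $\bigcup_i[a_i/n,(a_i+1)/n)$, and let $B_n$ be the set of numbers $d(\square)/n$ where $\square$ is a corner (a removable cell) of $\lambda$. Throughout the paper $n$ tends to infinity along some set of integers, $\lambda_1=O(n)$, $|\lambda|$ is of order $n^2$, and
\begin{equation}\label{eq:H}
\rho_n(a)\,da\to\rho(a)\,da\ \text{ weakly},\qquad B_n\to B\ \text{ in the Hausdorff metric},
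\end{equation}
with $B$ compact. Note that \eqref{eq:H} always holds along a subsequence. For $z$ in the upper half-plane $\HH$ let
\begin{equation}\label{eq:F}
I(z)=\exp\Big(-\int\frac{\rho(a)\,da}{z-a}\Big),\qquad F(z)=zI(z)=z-1-\int\frac{d\sigma(b)}{z-b}.
\end{equation}
The last equality defines a non-zero positive measure $\sigma$, whose support $\Sigma$ is contained in $B$ (see Section \ref{sec:corners}). It also extends $F$ and $I$ across $\R\setminus\Sigma$. We write $F_n$ for the function built from $\rho_n$. The \emph{liquid region} and the \emph{tangent segments} are
\begin{align*}
\LL&=\{(x,y)\in\R\times(0,1):\ x=z-yF(z)\text{ for some }z\in\HH\},\\
\ell_u&=\{(u-yF(u),y):\ 0\le y\le 1/F'(u)\},\qquad u\in\R\setminus\Sigma .
\end{align*}
A component of $\R\setminus\Sigma$ is called a \emph{gap}. If $F'$ stays bounded at a finite end $b$ of a gap, we define $\ell_b$ as the limit of $\ell_u$. An event holds \emph{with overwhelming probability} (w.o.p.) if its probability is at least $1-e^{-cn}$ for some $c>0$ and all large $n$.

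\begin{thm}\label{thm:main}
Let $\alpha:[0,1]\to[0,\infty)$ be left-continuous, with $\alpha(v)+v$ non-increasing and $\alpha(v)>1-v$ for some $v>0$. Let $a_i=\lfloor n\alpha(i/n)\rfloor$, and let $t\to\infty$ with $n$ at any rate. Then \eqref{eq:H} holds with $B=\Sigma$ and $I(z)=\exp(-\int_0^1\frac{dv}{z-\alpha(v)})$, and we have the following.
\begin{enumerate}
\item For every $\eps>0$, w.o.p.\ the Hausdorff distance between $\PP_n$ and $\overline\LL$ is less than $\eps$.
\item In the strip $0<y<1$, the boundary of $\overline\LL$ is the closure of the union of the arcs
\begin{equation}\label{eq:curve}
x=\frac{u^2I'(u)}{I(u)+uI'(u)},\qquad y=\frac1{I(u)+uI'(u)},\qquad u\in\R\setminus\Sigma,
\end{equation}
and of the segments $\ell_b$, where $b$ is a finite end of a gap at which $F'$ stays bounded.
\end{enumerate}
\end{thm}

The conditions on $\alpha$ say only that it is the profile of a macroscopic partition, and fix its values at the jumps. With $Y=\tau y$, the curve \eqref{eq:curve} is the one found in \cite{CKN}. Its point of parameter $u$ is the top of $\ell_u$. For piecewise linear profiles it is the whole arctic curve. For the profile $\alpha(v)=(1-v)+(1-v)^3$ it is not, as we show in Section \ref{sec:examples}.

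For a general sequence of shapes, a few rows or columns may end away from the limiting profile. The tangent method is based on the belief that the corresponding paths follow tangent lines. This is true, and it gives the arctic theorem for arbitrary shapes. When $ty$ is an integer, let $\lambda(y)$ be the partition formed by the cells with $T\ge ty\,d$, and put
\begin{equation}\label{eq:pq}
p_i(y)=n-i+\lambda_i(y),\qquad q_j(y)=n+j-1-\lambda'_j(y).
\end{equation}
These are the positions at height $ty$ of the paths and of the dual paths of \cite{CKN}.

\begin{thm}\label{thm:general}
Assume \eqref{eq:H}, let $t\to\infty$, and fix $\eps>0$.
\begin{enumerate}
\item Let $b\notin\Sigma$ and $y_1<1/F'(b)$. If $F(b)>0$ and $i=i(n)$ satisfies $a_i/n\to b$, then w.o.p.
\[
|p_i(y)/n-b+yF(b)|<\eps\qquad\text{for all }y\le y_1.
\]
If $F(b)<0$, the same holds for a dual path with $q_j(0)/n\to b$.
\item Let $E=\overline\LL\cup\bigcup_{b\in B\setminus\Sigma}\ell_b$, and let $E^\circ$ be the same union without the vertical segments. Then w.o.p.\ every point of $\PP_n$ is within $\eps$ of $E$, and every point of $E^\circ$ is within $\eps$ of $\PP_n$.
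\end{enumerate}
\end{thm}

The exception for vertical segments is necessary (Remark \ref{rem:vertical}). Our third result gives the fluctuations. Let $\mathcal A_1>\mathcal A_2>\cdots$ be the stationary Airy line ensemble, that is, the determinantal process with the extended Airy kernel \cite{PS}. The variable $\mathcal A_1(0)$ has the GUE Tracy--Widom law.

\begin{thm}\label{thm:airy}
Assume \eqref{eq:H}. Let $u\notin B$ satisfy $F(u)F''(u)\ne0$, and put
\[
\gamma=-\frac{\big(F(u)^2F''(u)/2\big)^{1/3}}{F'(u)}\in\R,\qquad \kappa=\frac{2\gamma^2}{|F(u)|}.
\]
Consider the paths if $F(u)>0$ and the dual paths if $F(u)<0$. Let $r_1,r_2,\ldots$ be those whose position at height $0$ is to the left of $nu$ if $\gamma>0$, or to the right of $nu$ if $\gamma<0$, listed by increasing distance from $nu$. If $ty$ is an integer and $y=1/F_n'(u)+\kappa(s+o(1))n^{-1/3}$, then
\[
\frac{r_j(y)-n\big(u-yF_n(u)\big)}{\gamma\,n^{1/3}}\longrightarrow\mathcal A_j(s)-s^2
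\]
in law, jointly for finitely many $j$ and $s$. In the setting of Theorem \ref{thm:main} one can replace $F_n$ by $F$.
\end{thm}

Such heights exist for every $s$ when $t/n^{1/3}\to\infty$, and in particular when $t=\tau n$. Each gap contains at most one zero of $F$, where the tangent is vertical, and at most one zero of $F''$, where the curve has a cusp. Cusps are treated in Theorem \ref{thm:pearcey}.

The first theorem of this type is the arctic circle theorem for the Aztec diamond \cite{JPS,CEP}. The tangent method was made rigorous for the ice model by Aggarwal \cite{A}, and a variational explanation of tangency was given in \cite{DGR}. For bounded lecture hall tableaux the closest work is that of Li, Keating and Prause \cite{LKP}. For $t$ proportional to $n$, they prove a law of large numbers for the height function, the Burgers equation conjectured in \cite{CKN}, and, under further assumptions, a multiple root criterion for the boundary of the liquid region and convergence to the Gaussian free field. A law of large numbers allows $o(n^2)$ steps in the frozen regions, so it does not locate the extreme paths. Theorems \ref{thm:main}--\ref{thm:airy} concern these individual paths.

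Our proofs go through standard Young tableaux. Their limit shape is known from \cite{Bi2,PR}, and a determinantal structure was found by Gorin and Rahman \cite{GR}. For dilations of a fixed diagram, Borga, Boutillier, F\'eray and M\'eliot \cite{BBFM} deduced from it the liquid region, its boundary and the bulk limit. Marchal \cite{M} proved Tracy--Widom fluctuations along the side of a square tableau. For general shapes our results appear to be new for standard tableaux as well. The steepest descent analysis is in the spirit of the work on Gelfand--Tsetlin patterns of Petrov \cite{Pe} and Duse and Metcalfe \cite{DM} at the edge, and of Collins and Metcalfe \cite{CM} outside the liquid region.

In Section \ref{sec:combi} we couple $T$ with a continuous tableau and compute a correlation kernel. In Section \ref{sec:liquid} we describe the liquid region and show that the steps fill it. In Section \ref{sec:frozen} we treat the frozen regions and prove Theorems \ref{thm:main} and \ref{thm:general}. Section \ref{sec:fluct} is devoted to fluctuations and Section \ref{sec:examples} to examples. Some questions are left open in Section \ref{sec:conclu}.

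\section{Tableaux, particles and counting}\label{sec:combi}

\subsection{Continuous tableaux}
Let $U$ be uniform among the fillings of $\lambda$ by numbers of $[0,1]$ that decrease along rows and columns. This is the Poissonized tableau of \cite{GR}, with the order reversed. The sorted entries of $U$ are the order statistics of $|\lambda|$ independent uniform variables, and their relative order is an independent uniform standard tableau. The set of such fillings of a skew shape has volume
\begin{equation}\label{eq:vol}
\vol(\nu/\mu)=\frac{f^{\nu/\mu}}{|\nu/\mu|!}=\det\Big(\frac1{(\nu_i-i-\mu_j+j)!}\Big)_{i,j=1}^n,
\qquad
\vol(\lambda)=\frac{\prod_{i<j}(a_i-a_j)}{\prod_i a_i!},
\end{equation}
where $f^{\nu/\mu}$ counts standard tableaux. These are the formulas of Aitken and Frobenius.

\begin{lem}\label{lem:coupling}
The fillings $\lfloor T/d\rfloor$ and $\lfloor tU\rfloor$ have the same law.
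\end{lem}
\begin{proof}
A value of either filling is a chain $\lambda=\nu^0\supset\cdots\supset\nu^t=\emptyset$, with the entry $k$ on $\nu^k/\nu^{k+1}$. For $\lfloor tU\rfloor$ its probability is proportional to $\prod_k\vol(\nu^k/\nu^{k+1})$. A tableau $T$ with this chain is obtained by choosing, independently for each $k$, the lecture hall tableau $T-kd$ of shape $\nu^k/\nu^{k+1}$ bounded by $1$. By \cite[Proposition 1.2]{CK2} the number of choices is $\vol(\nu^k/\nu^{k+1})\prod_{\square\in\nu^k/\nu^{k+1}}d(\square)$. The product of all the $d(\square)$ does not depend on the chain.
\end{proof}

We couple $T$ and $U$ so that these fillings are equal. Then $|T/(td)-U|<1/t$, and $\lambda(y)=\{U\ge y\}$ when $ty$ is an integer. It is therefore enough to prove the theorems for $U$. From now on
\[
\PP_n=\{(d(\square)/n,U(\square)):\square\in\lambda\},\qquad\lambda(y)=\{U\ge y\}\quad\text{for all }y\in[0,1],
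\]
and $p_i,q_j$ are given by \eqref{eq:pq}. We call the $p_i(y)$ \emph{particles}. The $q_j(y)$ are the vacant sites of $\mathbb Z_{\ge0}$. When $y$ increases past $U(\square)$, a particle jumps from $d(\square)$ to $d(\square)-1$.

\begin{lem}\label{lem:mono}
If $\lambda\subset\lambda^+$, the restriction to $\lambda$ of the continuous tableau $U^+$ of shape $\lambda^+$ stochastically dominates $U$.
\end{lem}
\begin{proof}
The set of fillings of $\lambda$ is closed under entrywise maximum and minimum. By the FKG inequality for densities \cite{KR}, increasing events for $U$ are positively correlated. Given the entries of $U^+$ outside $\lambda$, its restriction has the law of $U$ conditioned on lower bounds for some entries, and this is an increasing event.
\end{proof}

\subsection{Corners}\label{sec:corners}
Computing the integral in \eqref{eq:F}, and then the residues with \eqref{eq:vol}, we find
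\begin{equation}\label{eq:Fn}
F_n(z)=z\prod_{i=1}^n\frac{nz-a_i-1}{nz-a_i}=z-1-\int\frac{d\sigma_n(b)}{z-b},\qquad
\sigma_n=\frac{|\lambda|}{n^2}\sum_{\square\text{ corner}}\frac{f^{\lambda-\square}}{f^\lambda}\,\delta_{d(\square)/n}.
\end{equation}
Up to scaling, $\sigma_n$ is Kerov's cotransition measure \cite{Ke}. Its mass is $|\lambda|/n^2$ and its support is $B_n$. As $F_n\to F$ in $\HH$, the measures $\sigma_n$ converge weakly to a measure $\sigma\ne0$ for which \eqref{eq:F} holds. Moreover $\Sigma\subset B$, and $F_n\to F$ locally uniformly off $B$. On each gap $F'>1$ and $F'''>0$.

Let $\tilde\rho$ be $\rho$ extended by the value $1$ on $(-\infty,0)$. Then
\begin{equation}\label{eq:arg}
\arg F(z)=\int_\R\frac{\Im z}{|z-a|^2}\,\tilde\rho(a)\,da,\qquad z\in\HH,
\end{equation}
and likewise for $F_n$. So in a gap $\tilde\rho=0$ where $F>0$ and $\tilde\rho=1$ where $F<0$. Applying this to $F_n$ gives:
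\begin{equation}\label{eq:void}
\text{if $u\notin B$ and $F(u)>0$, a fixed neighborhood of $u$ contains no $a_i/n$ for large $n$.}
\end{equation}

\begin{lem}\label{lem:profile}
In the setting of Theorem \ref{thm:main}, \eqref{eq:H} holds with $B=\Sigma$, and $\rho(a)\,da$ is the image of Lebesgue measure under $\alpha$. Near each $u\notin\Sigma$ with $F(u)\neq0$ we have $F_n=F+O(1/n)$.
\end{lem}
\begin{proof}
As $\alpha$ is monotone and bounded, $\int g\rho_n=\int_0^1g(\alpha(v))\,dv+O(1/n)$ uniformly over $1$-Lipschitz functions $g$. This identifies $\rho$.

Let $n$ be large, and let $a_i\ge1$ be such that $a_i/n$ lies in a fixed compact subset of a gap. Put $a=\alpha(i/n)$. By left-continuity, $\rho$ has positive mass on every interval $(a,a+\eps)$. Since $F$ increases on the gap, $F(a)<0$, and so $\rho=1$ on $[a-1/n,a]$. This forces $i<n$ and $\alpha((i+1)/n)=a-1/n$. Hence $a_{i+1}=a_i-1$ and row $i$ has no corner. All limit points of the $B_n$ thus lie in $\Sigma$. Together with $\sigma_n\to\sigma$ this gives $B_n\to\Sigma$.

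Near $u$ the functions $F_n$ and $F$ have the same sign, so $\rho_n=\rho$ there. The last claim follows by taking a Lipschitz function $g$ equal to $1/(z-a)$ away from $u$.
\end{proof}

\begin{remark}\label{rem:sym}
We will use two symmetries. Appending zeros to $\lambda$ so that it has $Cn$ parts does not change $U$. It replaces $x$ by $(x+C-1)/C$ and divides the values of $F$ by $C$, and our statements are invariant under this change. So we assume $\lambda_1\le n$, and all abscissas lie in $[0,2]$. Transposing $U$ then exchanges particles and vacant sites through $p\mapsto2n-1-p$. By \eqref{eq:Fn} it replaces $x$ by $2-x$ and $F(z)$ by $-F(2-z)$. The case $F(u)<0$ thus always follows from the case $F(u)>0$.
\end{remark}

\subsection{The correlation kernel}
The next formula is the counterpart for particles of the kernel of \cite{GR}, which describes the jumps. Let $A=\{a_1,\ldots,a_n\}$. For $a\in A$ let $Q_a$ be the polynomial of degree $n-1$ equal to $1$ at $a$ and to $0$ on the rest of $A$. Put
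\[
\Phi_{p,y}(z)=y^{-nz}\,\frac{\prod_{a\in A}(nz-a)}{\prod_{k=0}^{p-1}(nz-k)} .
\]

\begin{prop}\label{prop:kernel}
The particles at finitely many heights in $(0,1)$ form a determinantal process with kernel $K(p,y;p',y')=J-\one_{y>y'}D$, where
\begin{align}
D&=\one_{p'\ge p}\;y^p(y')^{-p'}\frac{(y-y')^{p'-p}}{(p'-p)!},\notag\\
J&=\sum_{a\in A,\,a\ge p}\ \sum_{k=0}^{p'}\frac{a!}{(a-p)!}\,\frac{(-1)^{p'-k}}{k!\,(p'-k)!}\,y^a(y')^{-k}Q_a(k)\label{eq:sum}\\
&=\frac1{(2\pi\ii)^2}\oint\oint\frac{\Phi_{p',y'}(w)}{\Phi_{p,y}(z)}\,\frac{dz\,dw}{(w-p'/n)(w-z)}.\label{eq:int}
\end{align}
The $w$-contour winds once around $0,1/n,\ldots,p'/n$. The $z$-contour winds once around each $a/n$ with $a\in A$, $a\ge p$, and zero times around each point of the $w$-contour.
\end{prop}
\begin{proof}
For $y,y'<1$ let $P_{y,y'}(p,p')=\binom p{p'}r^{p'}(1-r)^{p-p'}$ with $r=(1-y')/(1-y)$. These triangular matrices satisfy $P_{y,y'}P_{y',y''}=P_{y,y''}$ and multiply the function $p\mapsto\binom pk$ by $r^k$. Fix $0=y_0<y_1<\cdots<y_N<1$. By \eqref{eq:vol}, the law of the particles $p^l_i=p_i(y_l)$ is proportional to
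\[
\prod_{l=1}^N\det\big(P_{y_{l-1},y_l}(p^{l-1}_i,p^l_j)\big)_{i,j}\ \prod_{i<j}(p^N_i-p^N_j).
\]
The functions $\psi_a=P_{y_N,0}Q_a$ form a basis of the polynomials of degree less than $n$, so the last product is proportional to $\det(\psi_{a_i}(p^N_j))$. The Gram matrix $((P_{0,y_N}\psi_a)(a'))_{a,a'\in A}$ is the identity. In this situation the Eynard--Mehta theorem \cite{BR} says that the process is determinantal with kernel
\[
-\one_{y>y'}P_{y',y}(p',p)+\sum_{a\in A}P_{0,y}(a,p)\,(P_{y',y_N}\psi_a)(p').
\]
Here $P_{y',y_N}\psi_a=P_{y',0}Q_a$. Multiplying by $g(p',y')/g(p,y)$, with $g(p,y)=(1-y)^py^{-p}/p!$, does not change the correlation functions and gives $D$ and \eqref{eq:sum}. Taking residues in \eqref{eq:int}, first in $z$ and then in $w$, also gives \eqref{eq:sum}.
\end{proof}

\section{Tangent lines and the liquid region}\label{sec:liquid}

\subsection{The arctic curve}
We write
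\[
H_y(z)=z-yF(z)=(1-y)z+y+y\int\frac{d\sigma(b)}{z-b}.
\]
Fix $0<y<1$, and for $u\in\R$ let
\[
v(u)=\inf\Big\{v>0:\ y\int\frac{d\sigma(b)}{(u-b)^2+v^2}\le1-y\Big\},\qquad
\psi_y(u)=(1-y)u+y+y\int\frac{(u-b)\,d\sigma(b)}{(u-b)^2+v(u)^2}.
\]
Biane \cite{Bi1} proved that $\psi_y$ is a homeomorphism of $\R$. (His map is $(\psi_y-y)/(1-y)$, for the free convolution of $\sigma/\sigma(\R)$ with the semicircle law of variance $y\sigma(\R)/(1-y)$.)

\begin{prop}\label{prop:geometry}
A point $(x,y)$ with $0<y<1$ lies outside $\overline\LL$ if and only if $x=H_y(u)$ for some $u\in\R\setminus\Sigma$ with $yF'(u)<1$. If $u\notin\Sigma$ and $yF'(u)=1$, then $(H_y(u),y)\in\overline\LL\setminus\LL$. The set $\overline\LL$ contains $\Sigma\times\{0\}$ and $(1,1)$, and its boundary is as stated in Theorem \ref{thm:main}(2).
\end{prop}
\begin{proof}
Let $V=\{u:v(u)>0\}$. For $z\in\HH$, the number $H_y(z)$ is real exactly when $\Im z=v(\Re z)$, and then it equals $\psi_y(\Re z)$. So the section of $\LL$ at height $y$ is $\psi_y(V)$, and $\psi_y(\overline V)\times\{y\}\subset\overline\LL$.

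If $u\notin\overline V$, then $y\int(u'-b)^{-2}d\sigma(b)\le1-y$ for all $u'$ near $u$. Integrating in $u'$ shows that $u\notin\Sigma$. The inequality now reads $yF'(u')\le1$, and $yF'(u)<1$ because $F'$ is strictly convex. As $\psi_y$ is onto, this proves the ``only if'' part.

If $u\notin\Sigma$ and $yF'(u)\le1$, then $u\notin V$ and $\psi_y(u)=H_y(u)$. As $\psi_y$ is injective, $(H_y(u),y)\notin\LL$. For a gap $G$, the map $(u,y)\mapsto(H_y(u),y)$ is a local diffeomorphism on $\{u\in G,\ 0<y<1/F'(u)\}$. Its image $O_G$ is therefore open and disjoint from $\overline\LL$. This proves the ``if'' part. Each $z\in\HH$ gives a point of $\LL$, at height $\Im z/\Im F(z)$. Letting $z\to u$ shows that the top of $\ell_u$ is in $\overline\LL$.

We have seen that $\Sigma\subset\overline V$, so $(\psi_y(b),y)\in\overline\LL$ for $b\in\Sigma$. By the Cauchy--Schwarz inequality,
\[
|\psi_y(b)-(1-y)b-y|\le\sqrt{y(1-y)\sigma(\R)}.
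\]
Letting $y\to0$ and $y\to1$ gives the points $(b,0)$ and $(1,1)$.

The sets $O_G$ are disjoint by injectivity, so they are the components of the complement of $\overline\LL$ in the strip. The boundary of this complement is the closure of $\bigcup_G\partial O_G$. Along a sequence of $O_G$ that converges in the strip, the parameter $u$ stays bounded. Hence the closure of $O_G$ in the strip is obtained by adding the tops of the $\ell_u$, $u\in G$, and the segments $\ell_b$ at the ends $b$ of $G$ where $F'$ stays bounded. The tops form the arc \eqref{eq:curve} and lie in $\overline\LL$. At such an end $b$, the limits of $F$ and $F'$ are given by their integral formulas, by monotone convergence. So the points of $\ell_b$ have the form $(\psi_y(b),y)$ and lie in $\overline\LL$ too.
\end{proof}

\subsection{Random tangent lines}
We need a law of large numbers, as in \cite{Bi2,LKP}, with an exponential error bound. We use stochastic characteristics, a method known for Dyson Brownian motion \cite{HL}. Here the inverse slope of a characteristic turns out to be an exact martingale. Let $F_{n,y}$ and $\sigma_{n,y}$ be given by \eqref{eq:Fn} for the shape $\lambda(y)$.

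\begin{lem}\label{lem:lln}
Let $0<y<1$ and $z\in\HH$ satisfy $H_y(z)\in\HH$. For every $\eps>0$, w.o.p.
\[
|F_{n,y}(H_y(z))-(1-y)F(z)|<\eps .
\]
\end{lem}
\begin{proof}
Given the entries smaller than $s$, the others form a uniform continuous tableau of shape $\lambda(s)$ with values in $[s,1]$. So $\lambda(s)$ is a Markov process, which we take right-continuous in this proof. By \eqref{eq:Fn} it loses its corner of abscissa $b$ at rate $n^2\sigma_{n,s}(\{b\})/(1-s)$. This multiplies $1/F_{n,s}(w)$ by $1-n^{-2}(w-b)^{-2}$.

Let $2\eta=\Im H_y(z)$. Define $z_s$ and $M_s$ by
\[
z_0=z,\qquad\frac{dz_s}{ds}=-\frac1{M_s},\qquad M_s=\frac{1-s}{F_{n,s}(z_s)},
\]
and stop at time $y$, or earlier if $\Im z_s$ reaches $\eta$. Between jumps, $dM_s/ds=(F_{n,s}'(z_s)-1)/F_{n,s}(z_s)$. The jumps have the compensating drift
\[
-\frac{M_s}{1-s}\int\frac{d\sigma_{n,s}(b)}{(z_s-b)^2}=-\frac{F'_{n,s}(z_s)-1}{F_{n,s}(z_s)}.
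\]
Also $|M_s|\le1/\eta$, since $\Im F_{n,s}(w)\ge\Im w$. Thus $M$ is a martingale. Its jumps are $O(n^{-2})$ and their total rate is $O(n^2)$.

A real martingale with jumps at most $a$ and predictable variation at most $v$ moves by $\eps$ with probability at most $2\exp(-\eps^2/(2v+2a\eps))$, see \cite[Appendix B]{SW}. So w.o.p.\ $\sup_s|M_s-1/F(z)|\le\eps$. On this event $z_s=H_s(z)+O(\eps)$. Since $\Im H_s(z)\ge2\eta$ for $s\le y$, the process is not stopped early if $\eps$ is small. We get $F_{n,y}(z_y)=(1-y)F(z)+O(\eps)$, and we conclude because $F'_{n,y}$ is bounded on $\{\Im w\ge\eta\}$.
\end{proof}

\begin{prop}\label{prop:liquid}
Every neighborhood of a point of $\overline\LL$ meets $\PP_n$ w.o.p.
\end{prop}
\begin{proof}
The points $z_0\in\HH$ with $F'(z_0)\notin\R$ are dense, so it is enough to consider the point $(x_0,y_0)\in\LL$ given by such a $z_0$. As $H'_{y_0}(z_0)\ne0$, the equation $H_y(z)=w$ has a smooth solution $z(w,y)$ near $z_0$, for $(w,y)$ near $(x_0,y_0)$. At $(x_0,y_0)$,
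\[
\frac{\partial}{\partial y}\arg F(z(w,y))=\Im\frac{F'(z_0)}{1-y_0F'(z_0)}\ne0 .
\]
Given $\delta>0$, choose $y_1\in(y_0,y_0+\delta)$ with $\arg F(z(x_0,y_1))\ne\arg F(z_0)$. By Lemma \ref{lem:lln} there is $c>0$ such that for each small $\eta>0$, w.o.p.
\[
|\arg F_{n,y_1}(x_0+\ii\eta)-\arg F_{n,y_0}(x_0+\ii\eta)|>c .
\]
If $\PP_n$ misses $[x_0-2\delta,x_0+2\delta]\times[y_0,y_1]$, then the particles at the two heights agree within distance $\delta n$ of $nx_0$. By \eqref{eq:arg} the left side is then at most $2\eta/\delta$. For small $\eta$ this is a contradiction.
\end{proof}

\section{Frozen regions}\label{sec:frozen}

\subsection{Contours}\label{sec:contours}
Fix $u\notin B$ with $F(u)>0$, fix $0<y\le1/F'(u)$, and let $x=H_y(u)$. We have $u>0$ and $I'(u)>0$, so $yI(u)<yF'(u)\le1$ and $0<x<u$. Let
\[
S(z)=\int\log(z-a)\,\big(\rho(a)-\one_{[0,x]}(a)\big)\,da-z\log y,\qquad\varphi=\Re S,\quad\theta=\Im S .
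\]
The function $S$ is analytic in $\HH$ and continuous up to $\R$, and it extends analytically near $u$. We extend $\varphi$ by $\varphi(\bar z)=\varphi(z)$. We have
\begin{equation}\label{eq:infty}
\varphi(z)=|\log y|\Re z+O(\log(2+|z|)),\qquad\theta(z)=|\log y|\Im z+O(1).
\end{equation}
On the real line $\theta(a)=\pi\int_a^\infty(\rho-\one_{[0,x]})$. Since $0\le\rho\le1$,
\begin{equation}\label{eq:unimodal}
\theta\text{ is non-decreasing on }(-\infty,x]\text{ and non-increasing on }[x,\infty).
\end{equation}
This property will replace any regularity of the profile. Next,
\[
S'(z)=\log\frac{z-x}{yF(z)}=\log\Big(1+\frac{H_y(z)-x}{yF(z)}\Big),
\]
and $S'$ has no zero in $\HH$ by Proposition \ref{prop:geometry}. Near $u$ we have $S(u+h)-S(u)\sim C_0h^m$, in one of three cases:
\begin{itemize}
\item if $yF'(u)<1$, then $m=2$ and $C_0>0$;
\item if $yF'(u)=1$ and $F''(u)\ne0$, then $m=3$ and $C_0=-F''(u)/(6F(u))$;
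\item if $yF'(u)=1$ and $F''(u)=0$, then $m=4$ and $C_0=-F'''(u)/(24F(u))<0$.
\end{itemize}
There is exactly one $\vartheta\in(0,\pi)$ with $C_0e^{\ii m\vartheta}<0$. It is $\pi/2$ for even $m$. For $m=3$ it is $\pi/3$ if $C_0>0$ and $2\pi/3$ if $C_0<0$. Put $\vartheta_\pm=\vartheta\mp\frac{3\pi}{4m}$.

By a \emph{loop} we mean a path in $\HH$ from $u$ to another real point, its \emph{foot}, together with the mirror image of this path. It is oriented so as to wind once around the real points between $u$ and the foot.

\begin{lem}\label{lem:contours}
For all small $\delta>0$ there are loops $\Gamma,\Gamma_-,\Gamma_+$ with the following properties.
\begin{enumerate}
\item Their feet are respectively negative, smaller than $x$, and larger than $\max(u,2)$.
\item They leave $u$ along straight segments of length $\delta$. The directions are $\vartheta_\pm$ for $\Gamma_\pm$, and tend to $\vartheta$ as $\delta\to0$ for $\Gamma$.
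\item Except at $u$, we have $\varphi<\varphi(u)$ on $\Gamma$ and $\varphi>\varphi(u)$ on $\Gamma_\pm$.
\item The loops $\Gamma_\pm$ wind zero times around each point of $\Gamma\setminus\{u\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Follow a curve of steepest ascent or descent of $\varphi$ in $\HH$ as far as possible. Along it $\theta$ is constant, so by \eqref{eq:infty} it stays in a horizontal strip. As $S'\ne0$ and $\varphi$ is monotone, it has no accumulation point in $\HH$. If it had two accumulation points in $[-\infty,\infty]$, it would accumulate on the interval between them. Then $S$ would be constant on this interval, which is impossible by the reflection principle. So the curve ends at a real point, or else $\Re z\to+\infty$ (ascent) or $\Re z\to-\infty$ (descent).

Let $\mathcal C$ be the curve of steepest descent that leaves $u$ in the direction $\vartheta$. Suppose that it ends at a real point $a$. Then $a\ne u$ and $\theta(a)=\theta(u)$. By \eqref{eq:unimodal}, $\theta\ge\theta(u)$ between $a$ and $u$, with equality throughout if $a>u$. Consider the domain bounded by $\mathcal C$ and this interval. If $a>u$, the harmonic function $\theta$ is constant in the domain, which is absurd. If $a<u$, the domain lies to the left of $\mathcal C$, and $\theta\ge\theta(u)$ in it by the minimum principle. But the Cauchy--Riemann equations give $\theta<\theta(u)$ just to the left of a curve of steepest descent. Therefore $\Re z\to-\infty$ along $\mathcal C$.

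The curve $\mathcal C$ cuts $\HH$ into a part $\HH_-$ bordering $(-\infty,u)$, on which $\Re z$ is bounded above, and a part $\HH_+$ bordering $(u,\infty)$. Let $z_\pm=u+\delta e^{\ii\vartheta_\pm}$. The argument of $C_0e^{\ii m\vartheta_\pm}$ is $\pm\pi/4$. So for small $\delta$ we have $\varphi>\varphi(u)$ on $(u,z_\pm]$, $z_\pm\in\HH_\pm$, and $\theta(z_-)<\theta(u)<\theta(z_+)$. The curves of steepest ascent from $z_\pm$ cannot cross $\mathcal C$. The one from $z_+$ cannot end on $[u,\infty)$, where $\theta\le\theta(u)$, so $\Re z\to+\infty$ along it. The one from $z_-$ must end at a real point $a\le u$ with $\theta(a)<\theta(u)$, and $a<x$ by \eqref{eq:unimodal}.

To get $\Gamma_-$, follow $[u,z_-]$ and the ascent curve until it is close to $a$, then go straight to $a$. To get $\Gamma_+$, follow $[u,z_+]$ and the ascent curve far to the right, then go down vertically. To get $\Gamma$, replace the beginning of $\mathcal C$ by a chord of length $\delta$, follow $\mathcal C$ far to the left of $\Gamma_\pm$, then go down vertically. The inequalities in (3) hold on the vertical parts by \eqref{eq:infty}. Finally $\Gamma\setminus\{u\}$ is connected and disjoint from $\Gamma_\pm$, and (4) holds at its foot.
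\end{proof}

To \emph{cut} $\Gamma_\pm$ at radius $r\le\delta$ means to replace the parts of its two initial segments within distance $r$ of $u$ by a vertical chord. The chord of $\Gamma_-$ is to the left of $u$ and that of $\Gamma_+$ is to the right. Suppose that $\delta$ is small, that both loops are cut, and that the removed triangles meet $\Gamma$ only at $u$. By \eqref{eq:void}, we can then take $w\in\Gamma$ and $z\in\Gamma_-\cup\Gamma_+$ in \eqref{eq:int} whenever $p/n$ and $p'/n$ are close to $x$.

We now compare $\varphi$ with
\[
\varphi_n(z)=\frac1n\log|n^{p-n}\Phi_{p,y'}(z)|=\frac1n\sum_{a\in A,\,a\ge p}\log\Big|z-\frac an\Big|-\frac1n\sum_{k\notin A,\,0\le k<p}\log\Big|z-\frac kn\Big|-\Re z\log y'.
\]

\begin{lem}\label{lem:approx}
Suppose that $(p/n,y')\to(x,y)$. Then $\varphi_n\to\varphi$ uniformly near $\Gamma\cup\Gamma_+\cup\{|z-u|\le\delta\}$, and $\varphi_n\ge\varphi-o(1)$ uniformly near $\Gamma_-$.
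\end{lem}
\begin{proof}
By \eqref{eq:H}, each sum converges uniformly on compact sets that stay away from its singularities. By \eqref{eq:void}, this covers everything except the second sum near the foot of $\Gamma_-$. There we bound each of its terms from above by $\log\max(|z-k/n|,\eta)$. The new sum converges uniformly, and the truncation changes the limiting integral by at most $2\eta$.
\end{proof}

\subsection{Tangent segments are barriers}

\begin{prop}\label{prop:barrier}
Let $u\notin B$, $F(u)>0$ and $y_1<1/F'(u)$. The segment $\{(H_y(u),y):0\le y\le y_1\}$ has a neighborhood that w.o.p.\ contains no point $(p_i(y)/n,y)$, and hence no point of $\PP_n$. On this event, for large $n$, all $i$ and all $y\le y_1$,
\begin{equation}\label{eq:separation}
p_i(y)<nH_y(u)\iff a_i<nu .
\end{equation}
\end{prop}
\begin{proof}
We first show that $K(p,y;p,y)\le e^{-cn}$ for large $n$, when $(p/n,y)$ is near the segment.

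Choose $\eps>0$ so that no $a_i/n$ is within $2\eps$ of $u$, and let $|p/n-u|\le\eps$. On the diagonal, the terms of \eqref{eq:sum} are $\pm\binom ap\binom pk y^{a-k}Q_a(k)$, with $k\le p\le a<2n$ and $a-k\ge\eps n$. We have
\[
|Q_{a_i}(k)|\le\frac{(2n)^{n-1}}{(i-1)!\,(n-i)!}\le\frac{(4n)^{n-1}}{(n-1)!}\le e^{4n}.
\]
So $K(p,y;p,y)\le C^ny^{\eps n}$, which gives the claim near $(u,0)$.

At any other point of the segment we are in the case $m=2$. Cut $\Gamma_\pm$ at radius $\delta$. The removed triangles lie within an angle $\pi/8$ of the real axis, where $\varphi>\varphi(u)$ except at $u$. Thus $\min_{\Gamma_\pm}\varphi>\max_\Gamma\varphi$. By \eqref{eq:int} and Lemma \ref{lem:approx}, the claim holds near this point. It follows for the whole segment by compactness.

Let $\eta=e^{-cn/2}$. By a union bound, w.o.p.\ there is no particle near the segment at heights in $\eta\mathbb Z$. With probability $1-O(n^4\eta)$, the entries of $U$ are more than $\eta$ away from each other and from $0$ and $1$. The configuration at any height then also occurs at a height in $\eta\mathbb Z$ within distance $\eta$. This proves the first statement. Since particles move by unit jumps, they cannot cross the neighborhood, and \eqref{eq:separation} follows.
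\end{proof}

By Remark \ref{rem:sym}, if $F(u)<0$ then all the sites near the segment are occupied. So the segments with $F(u)>0$ sweep the empty regions, and those with $F(u)<0$ sweep the regions of vertical paths.

\subsection{The tangency assumption}

\begin{proof}[Proof of Theorem \ref{thm:general}(1)]
Assume $F(b)>0$. Choose $\delta$ so small that $[b-4\delta,b+4\delta]$ lies in a gap, and that $F>0$ and $y_1F'<1$ on it. As $\rho$ vanishes on this interval, it contains only $o(n)$ of the $a_j/n$.

Let $k$ be the number of $j$ with $a_j>n(b+\delta)$. For large $n$ we have $k<i$. Define $\lambda^+\supset\lambda$ by
\[
a^+_j=\max\big(a_j,\lceil n(b+3\delta)\rceil+k-j\big)\ \text{ for }j\le k,\qquad a_j^+=a_j\ \text{ for }j>k .
\]
For large $n$ only endpoints in the above interval are moved, so $\lambda^+$ has the same $\rho$ and $F$ as $\lambda$. It has no corner near $u=b+2\delta$. An exponential bound holds as soon as every subsequence has a further subsequence along which it holds, so we may assume that the corner sets of $\lambda^+$ converge. By \eqref{eq:separation} for $\lambda^+$, w.o.p.\ $p_i^+(y)<nH_y(b+2\delta)$ for all $y\le y_1$. By Lemma \ref{lem:mono}, the same bound holds w.o.p.\ for $p_i$.

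Similarly, let $k$ be the number of $j$ with $a_j\ge n(b-\delta)$, and define $\lambda^-\subset\lambda$ by changing $a_j$ to $\min(a_j,\lfloor n(b-3\delta)\rfloor+k-j)$ for $j>k$ whenever this is forced by pushing the endpoints in $[n(b-3\delta),n(b-\delta))$ to the left. Again only $o(n)$ endpoints move, $a_i$ does not move, and $\lambda^-$ has no corner near $b-2\delta$. The same argument gives w.o.p.\ $p_i(y)\ge nH_y(b-2\delta)$ for all $y\le y_1$. As $\delta$ is arbitrarily small, the result follows.
\end{proof}

\subsection{The arctic theorem}

\begin{proof}[Proof of Theorem \ref{thm:general}(2)]
By Proposition \ref{prop:liquid}, every neighborhood of a point of $\overline\LL$ meets $\PP_n$ w.o.p. Let $b\in B\setminus\Sigma$ and $F(b)\neq0$. A corner with abscissa tending to $b$ provides a path and a dual path that end near $nb$. By part (1) one of them follows $\ell_b$. As $\ell_b$ is not vertical, this path has jumps near each point of $\ell_b$. Taking a finite net in the bounded set $E^\circ$ gives the second assertion.

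For the first assertion, by compactness it suffices to show that each point $(x,y)\in[0,2]\times[0,1]$ outside $E$ has a neighborhood that w.o.p.\ misses $\PP_n$.

Suppose that $y<1$. By Proposition \ref{prop:geometry}, $x=H_y(u)$ with $u\notin B$ and $yF'(u)<1$. If $F(u)\ne0$, we apply Proposition \ref{prop:barrier} or its transpose. If $F(u)=0$, choose $y_1>y$ and $u_-<u<u_+$ so that $[u_-,u_+]$ misses $B$ and $y_1F'<1$ on it. The trapezoid
\[
\Delta=\{(x',y'):\ 0\le y'\le y_1,\ H_{y'}(u_-)\le x'\le H_{y'}(u_+)\}
\]
is a neighborhood of $(x,y)$ in $\R\times[0,1]$. It widens downwards, because $F(u_-)<0<F(u_+)$. Suppose that $\Delta$ meets $\PP_n$, and let $\square$ be the cell of the lowest such point. Its abscissa is in $[u_-,u_+]$, so it is not a corner. It therefore has a neighbor $\square'$ with $U(\square')<U(\square)$ and $d(\square')=d(\square)\pm1$. The point of $\square'$ is not in $\Delta$, so it is within $1/n$ of a slanted side. By Proposition \ref{prop:barrier} and its transpose, w.o.p.\ this does not happen.

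Suppose now that $y=1$. Then $x\ne1$, and by symmetry we may take $x>1$. Since $u-F(u)/F'(u)\to1$ as $u\to\infty$, we can choose $u>2$ and $y_1<1/F'(u)$ with $H_{y_1}(u)<x$. By \eqref{eq:separation}, w.o.p.\ every cell with $U(\square)\ge y_1$ satisfies $d(\square)\le p_1(y_1)<nH_{y_1}(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:profile} we have $E=E^\circ=\overline\LL$, so (1) follows from Theorem \ref{thm:general}. Part (2) was proved in Proposition \ref{prop:geometry}.
\end{proof}

\begin{remark}\label{rem:vertical}
Let $b\notin B$ and $F(b)=0$. Then $\lambda$ has an addable cell with abscissa tending to $b$. Adding it puts $b$ in $B\setminus\Sigma$. The event that no old cell gives a point of $\Delta$ is increasing, so by Lemma \ref{lem:mono} it still holds w.o.p. The trapezoid then contains at most one point, and the vertical segment $\ell_b$ is not filled.
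\end{remark}

\section{Fluctuations}\label{sec:fluct}

For $m=3,4$ put $\mathcal E_{s,\xi}(W)=-(-W)^m/m-sW^2-\xi W$ and
\[
K_m(\xi,s;\xi',s')=\frac1{(2\pi\ii)^2}\iint e^{\mathcal E_{s',\xi'}(W)-\mathcal E_{s,\xi}(Z)}\frac{dZ\,dW}{W-Z}
-\frac{\one_{s>s'}}{\sqrt{4\pi(s-s')}}\exp\Big(-\frac{(\xi-\xi')^2}{4(s-s')}\Big),
\]
with disjoint contours as follows.

For $m=3$, $W$ goes from $\infty e^{-\pi\ii/3}$ to $\infty e^{\pi\ii/3}$ and $Z$ from $\infty e^{-2\pi\ii/3}$ to $\infty e^{2\pi\ii/3}$. Write $1/(W-Z)=\int_0^\infty e^{-r(W-Z)}dr$, and shift $W$ by $s'$ and $Z$ by $s$. The double integral becomes
\[
e^{\xi s+2s^3/3-\xi's'-2s'^3/3}\int_0^\infty e^{r(s-s')}\Ai(\xi+s^2+r)\Ai(\xi'+s'^2+r)\,dr .
\]
For $s>s'$, the Gaussian density is the same expression with the integral taken over $\R$, see \cite{J}. So $K_3$ is a correlation kernel for the points $\mathcal A_j(s)-s^2$.

For $m=4$, $W$ goes up the imaginary axis, and $Z$ goes from $\infty e^{-3\pi\ii/4}$ to $\infty e^{3\pi\ii/4}$ and from $\infty e^{\pi\ii/4}$ to $\infty e^{-\pi\ii/4}$. Then $K_4$ is the kernel of the Pearcey process \cite{TW} at time $-2s$. This process is invariant under $\xi\mapsto-\xi$.

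\subsection{The limit of the kernel}
Let $u\notin B$ and $F(u)>0$. We use Section \ref{sec:contours} at the height $y_0=1/F'(u)$, so that $m$ is $3$ or $4$. If $m=3$, let $u_n=u$ and let $\beta$ be the real cube root of $-2F(u)/F''(u)$. If $m=4$, let $\beta=(6F(u)/F'''(u))^{1/4}$ and let $u_n$ be the real zero of $F_n''$ that tends to $u$, which exists because $F'''(u)>0$. Put
\[
\omega=n^{-1/m},\qquad\gamma=y_0F(u)/\beta,\qquad\kappa=2\gamma^2/F(u).
\]
For $m=3$ these are the constants of Theorem \ref{thm:airy}. We use the coordinates $(\xi,s)$ defined by
\begin{equation}\label{eq:scaling}
y=1/F_n'(u_n)+\kappa s\,\omega^{m-2},\qquad p=n\big(u_n-yF_n(u_n)\big)+\gamma\xi/\omega .
\end{equation}

\begin{lem}\label{lem:limit}
Take finitely many heights whose coordinates $s$ have distinct finite limits, and let $N=\lfloor nu_n\rfloor$. For any two of these heights, possibly equal, and uniformly for bounded $\xi,\xi'$,
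\[
\frac{|\gamma|}{\omega}\,\frac{\Phi_{p,y}(N/n)}{\Phi_{p',y'}(N/n)}\,K(p,y;p',y')=K_m(\xi,s;\xi',s')+o(1).
\]
\end{lem}
\begin{proof}
If $m=3$, one of the loops $\Gamma_\pm$ leaves $u$ at an angle $\pi/12$ from the real axis. It is $\Gamma_+$ if $\gamma>0$ and $\Gamma_-$ if $\gamma<0$. We cut it at radius $\delta$, and then $\varphi>\varphi(u)$ on all of it. We cut the other loop at radius $\omega$. If $m=4$ we cut both loops at radius $\omega$. We translate all the contours by $u_n-u$. By the \emph{local parts} we mean the initial segments of $\Gamma$, and the initial segments and chords of the loops cut at radius $\omega$. By Lemmas \ref{lem:contours} and \ref{lem:approx}, for $(p/n,y)$ in a fixed neighborhood of $(x,y_0)$ and $n$ large, we have outside the local parts
\begin{equation}\label{eq:far}
\Big|\frac{\Phi_{p,y}(w)}{\Phi_{p,y}(u_n)}\Big|\le e^{-cn}\quad(w\in\Gamma),\qquad
\Big|\frac{\Phi_{p,y}(u_n)}{\Phi_{p,y}(z)}\Big|\le e^{-cn}\quad(z\in\Gamma_\pm).
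\end{equation}

Near $u$, comparing sums with integrals and using \eqref{eq:void}, we get
\[
\frac1n\frac{\Phi_{p,y}'(z)}{\Phi_{p,y}(z)}=\log\Big(1+\frac{z-yF_n(z)-p/n}{yF_n(z)}\Big)+O(1/n).
\]
At $z=u_n+h$ the numerator is
\[
-\gamma\xi\omega^{m-1}-\kappa sF_n'(u_n)\,\omega^{m-2}h-\frac{yF_n^{(m-1)}(u_n)}{(m-1)!}h^{m-1}+O(|h|^m).
\]
We integrate and put $h=\beta\omega W$. With our choice of constants, this gives for $|h|\le\delta$
\begin{equation}\label{eq:local}
\log\frac{\Phi_{p,y}(u_n+h)}{\Phi_{p,y}(u_n)}=\mathcal E_{s,\xi}(W)+\big(o(1)+O(|h|)\big)(1+|W|)^m .
\end{equation}
In particular $\Phi_{p,y}(N/n)\sim\Phi_{p,y}(u_n)$. If $\delta$ is small, the real part of \eqref{eq:local} is at most $C-c|W|^m$ on the local part of $\Gamma$, and at least $c|W|^m-C$ on the local parts of $\Gamma_\pm$. The rescaled contours stay at a positive distance from each other. Moreover, with $w=u_n+\beta\omega W$ and $z=u_n+\beta\omega Z$,
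\[
\frac{dz\,dw}{(w-p'/n)(w-z)}=\frac{y_0F(u)}{w-p'/n}\,\frac\omega\gamma\,\frac{dZ\,dW}{W-Z},
\]
where the first factor is bounded and tends to $1$. By \eqref{eq:far} and dominated convergence, $J$ gives the double integral in $K_m$. When $\gamma<0$ the $W$-contour appears with the reverse orientation, which turns $\gamma$ into $|\gamma|$.

Let now $y>y'$, $M=N-p$ and $k=p'-p$. Then
\[
\frac{\Phi_{p,y}(N/n)}{\Phi_{p',y'}(N/n)}\,D=\binom Mk\Big(1-\frac{y'}y\Big)^k\Big(\frac{y'}y\Big)^{M-k}.
\]
By \eqref{eq:scaling}, this binomial law has variance $(2+o(1))(s-s')\gamma^2/\omega^2$, and $k$ differs from its mean by $(\xi'-\xi+o(1))\gamma/\omega$. The local limit theorem for the binomial law gives the Gaussian term.
\end{proof}

Locally uniform convergence of the kernels implies that the rescaled particles converge in law, as a point process, to the determinantal process with kernel $K_m$. For $m=4$, together with Remark \ref{rem:sym}, this proves the following.

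\begin{thm}\label{thm:pearcey}
Assume \eqref{eq:H}. Let $u\notin B$ satisfy $F''(u)=0$ and $F(u)\ne0$, and let $u_n\to u$ be the zero of $F_n''$. Put $\gamma=(|F(u)|^3F'''(u)/6)^{1/4}/F'(u)$ and $\kappa=2\gamma^2/|F(u)|$. Let $r$ range over the paths if $F(u)>0$ and over the dual paths if $F(u)<0$. If $ty$ is an integer and $y=1/F_n'(u_n)+\kappa(s+o(1))n^{-1/2}$, then the points
\[
\frac{r(y)-n\big(u_n-yF_n(u_n)\big)}{\gamma\,n^{1/4}}
\]
converge in law to the Pearcey process at time $-2s$, jointly for finitely many $s$.
\end{thm}

\subsection{The extreme paths}

\begin{proof}[Proof of Theorem \ref{thm:airy}]
We may assume $F(u)>0$. It remains to exclude particles with large $\xi$ and to identify the labels. Fix one of the heights $y$, and let $p_0=\lfloor n(u-yF_n(u))\rfloor$. We claim that for some $\eta>0$,
\begin{equation}\label{eq:tail}
K(p,y;p,y)\le C\omega\,e^{-c\omega|p-p_0|}+e^{-cn}\qquad\text{if }0\le(p-p_0)\operatorname{sgn}\gamma\le\eta n .
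\end{equation}
We keep the contours of Lemma \ref{lem:limit}. Let $R=\Phi_{p,y}/\Phi_{p_0,y}$. Then $R(z)=\prod_{k=p_0}^{p-1}(nz-k)^{-1}$ if $\gamma>0$, and $R(z)=\prod_{k=p}^{p_0-1}(nz-k)$ if $\gamma<0$. For small $\eta$, each $nu-k$ is positive and of order $n$. On the local parts we have
\[
\operatorname{sgn}\gamma\cdot\Re(w-u)\ge c|w-u|,\qquad-\operatorname{sgn}\gamma\cdot\Re(z-u)\ge c|z-u|\ge c^2\omega .
\]
For small $\delta$ this gives $|R(w)|\le|R(u)|$ and $|R(z)|\ge e^{c'\omega|p-p_0|}|R(u)|$ there. Combining these bounds with \eqref{eq:local} for $p_0$, and using \eqref{eq:far} on the other parts, we obtain \eqref{eq:tail}.

Now take $u'$ close to $u$, with $u'-u$ of the sign of $\gamma$. As $\gamma$ has the sign of $-F''(u)$, we have $y_0F'(u')<1$. The number $H_{y_0}(u')-H_{y_0}(u)$ has the sign of $\gamma$, and we may suppose that its absolute value is less than $\eta/2$. By \eqref{eq:void} no $a_i/n$ lies between $u$ and $u'$. So by \eqref{eq:separation} at $u'$, w.o.p.\ $r_1(y),r_2(y),\ldots$ are exactly the particles that one meets, in this order, when moving from $nH_y(u')$ in the direction of decreasing $\xi$.

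By \eqref{eq:tail}, the probability that one of them has $\xi>L$ is at most $Ce^{-cL}+o(1)$. Together with Lemma \ref{lem:limit}, this shows that the numbers of these particles in finitely many half-lines $\{\xi>\xi_0\}$, at the given heights, converge jointly to the corresponding numbers for the points $\mathcal A_j(s)-s^2$. This is the stated convergence. In the setting of Theorem \ref{thm:main}, Lemma \ref{lem:profile} shows that replacing $F_n$ by $F$ changes the centering by $O(1)$ and the heights by $O(1/n)$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Piecewise linear profiles}
If $\alpha$ has finitely many linear pieces, then $F$ is a finite product of factors $(z-b)^{e_b}$ with $e_b=\tilde\rho(b-)-\tilde\rho(b+)\in[-1,1]$. At an end $b$ of a gap we have $e_b\notin\{0,1\}$, since $F$ would otherwise be real and analytic near $b$. So $F'$ is unbounded at $b$, and the arctic curve is the closure of \eqref{eq:curve}. This covers the profiles of all the examples of \cite{CKN}.

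For the square $\lambda=(n,\ldots,n)$ we have $F(z)=z-1-1/(z-1)$ and $\sigma=\delta_1$. The steps fill the ellipse $(x-1)^2+(2y-1)^2\le1$.

For the staircase $\lambda=(n,n-1,\ldots,1)$ we have $F(z)=\sqrt{z(z-2)}$, $B=\Sigma=[0,2]$, and $F_n=F+O(1/n)$ away from $[0,2]$. The steps fill the upper half of the disk $(x-1)^2+y^2\le1$. Take $t=n$ and $0<y<1$. Theorem \ref{thm:airy} with $u=1+(1-y^2)^{-1/2}$ shows that
\[
\frac{p_1(\lfloor ny\rfloor/n)-n\big(1+\sqrt{1-y^2}\big)}{\big(\tfrac12ny^2\sqrt{1-y^2}\big)^{1/3}}
\]
converges to the GUE Tracy--Widom law.

\subsection{An arctic curve with a straight part}
Let $\alpha(v)=(1-v)+(1-v)^3$. Then $0<\rho<1$ on $(0,2)$, and $\Sigma=[0,2]$. For $u<0$,
\[
F(u)=(u-2)\exp\int_0^1\frac{3w^2\,dw}{u-w-w^3}.
\]
As $u\uparrow0$ we get $F(u)\to-1/\sqrt2$ and
\[
\frac{F'(u)}{F(u)}\to-\frac12-3\int_0^1\frac{dw}{(1+w^2)^2}=-\frac{10+3\pi}8 .
\]
So the arctic curve contains the segment from $(0,0)$ to $\big(\frac8{10+3\pi},\frac{8\sqrt2}{10+3\pi}\big)$. The two arcs \eqref{eq:curve} contain no segment, because $dx/dy=-F(u)$ is strictly monotone along each of them. The parameterization of \cite{CKN} thus misses a part of the arctic curve for this polynomial profile.

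\section{Conclusion and open problems}\label{sec:conclu}

We have located the frozen regions of bounded lecture hall tableaux of arbitrary macroscopic shape, justified the tangent method for this model, and found the fluctuations along the arcs. All the proofs were carried out for $U$, so the results hold for Poissonized standard Young tableaux, at all real heights.

The hypothesis $t\to\infty$ cannot be dropped from Theorem \ref{thm:main}. For $t=1$ the square has a single tableau, $T(i,j)=n-i$, and the steps of its last row fill $[0,1]\times\{0\}$. For fixed $t$, Lemma \ref{lem:coupling} still describes the paths at integer heights, but we have not determined the curve between these heights.

We have also not treated the fluctuations at the points with a vertical tangent, or along the straight parts of the arctic curve. At a smooth vertical tangency we expect the GUE corners process. On a straight part the answer should depend on the behavior of $\sigma$ at the end of the gap.

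\end{document}
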